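\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\PGL}{\operatorname{PGL}}

\title{Vanishing of the Euler characteristic of the $p$-subgroup posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The nontrivial elementary abelian $p$-subgroups of a finite group $G$ form a poset. The numerical form of Quillen's conjecture predicts that its reduced Euler characteristic is nonzero when $G$ has no nontrivial normal $p$-subgroup. We disprove this for every prime $p$, both with solvable groups and with groups having no nontrivial solvable normal subgroup. For $p=2$, we give a counterexample of order $42336$. We also determine the $p$-groups whose direct powers contain a Sylow subgroup of a solvable counterexample. The proofs count commuting sequences by a polynomial and evaluate it at $-1$.
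\end{abstract}

\selectlanguage{french}

\begin{abstract}
La forme numérique de la conjecture de Quillen prédit que la caractéristique d'Euler réduite du poset des $p$-sous-groupes abéliens élémentaires non triviaux d'un groupe fini est non nulle en l'absence de $p$-sous-groupe distingué non trivial. Nous la réfutons pour tout nombre premier $p$, par des groupes résolubles et par des groupes de radical résoluble trivial. Pour $p=2$, nous donnons un contre-exemple d'ordre $42336$.
\end{abstract}

\selectlanguage{english}

\tableofcontents

\section*{Introduction}

In 1975, K. Brown \cite{Br75} showed that the reduced Euler characteristic of the poset of nontrivial $p$-subgroups of a finite group $G$ is a multiple of the order of a Sylow $p$-subgroup. D. Quillen \cite{Qu} proved that this poset has the homotopy type of its subposet $\Ap(G)$ of elementary abelian subgroups, and that it is contractible when the largest normal $p$-subgroup $O_p(G)$ is nontrivial. He conjectured the converse and proved it for solvable groups. Almost simple groups were settled by M. Aschbacher and P. Kleidman \cite{AK}. The case $p>5$ was settled by M. Aschbacher and S. Smith \cite{AS}, under a restriction on unitary components, and their theorem was extended to odd primes by K. Piterman and S. Smith \cite{PS}. A recent preprint \cite{OAI} proves, for all groups and all primes, that $\Ap(G)$ has nonzero reduced rational homology when $O_p(G)=1$. Homology groups can cancel in an alternating sum, so this does not decide the numerical form of the conjecture, sometimes called the strong Quillen conjecture:
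\begin{equation}\tag{N}\label{N}
O_p(G)=1 \quad\Longrightarrow\quad \rchi(\Ap(G))\neq 0 .
\end{equation}
T. Hawkes and I. M. Isaacs \cite{HI} proved \eqref{N} for $p$-solvable groups with abelian Sylow $p$-subgroups. The variants of the conjecture are surveyed in \cite[Chapter 8]{Sm}, and this Euler characteristic is studied further in \cite{JM}. To our knowledge, \eqref{N} has remained open, even for solvable groups.

We show that \eqref{N} is false for every prime. Theorem \ref{thm small} gives a solvable counterexample of order $42336$ for $p=2$. Theorem \ref{thm solv} locates the failure among solvable groups: given a $p$-group $P$, there is a solvable counterexample whose Sylow $p$-subgroups embed in a direct power of $P$ if and only if $P$ has two elements of order $p$ which do not commute. In particular, the word ``abelian'' in the theorem of Hawkes and Isaacs cannot be replaced by ``of class two''. Theorem \ref{thm ss} gives counterexamples in which no nontrivial normal subgroup is solvable or of order prime to $p$. In both families, the quotient of the reduced Euler characteristic of a group by that of a normal subgroup of index $p$ takes every rational value.

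The method has a parallel in B. Oger's work on hypertree posets \cite{Og}. There, strict chains are traded for chains with repetitions, which are easier to cut into pieces. Their number is a polynomial in the length, so the relations between auxiliary pointed chains remain true at $-1$, where they compute the homology. Here the chains with repetitions are those generated by commuting sequences, and the auxiliary objects are groups marked by a homomorphism onto a vector space. Counting generating sequences by polynomials goes back to P. Hall \cite{Ha}, and K. Brown \cite{Br00} evaluates such a count at $-1$ to study the coset poset. Two of our relations turn out to be the series and parallel laws of electrical networks. We use them to realize prescribed weights, as is customary for the Tutte polynomial \cite{So}.

The results that we quote are gathered in appendix \ref{app}. Section \ref{sec euler} expresses the Euler characteristic as the value at $-1$ of a counting polynomial. Section \ref{sec rel} introduces marked groups and establishes the relations between their polynomials. Section \ref{sec small} treats the group of order $42336$. Section \ref{sec ratio} shows how to prescribe the ratio of a marked group, and section \ref{sec all} deduces the counterexamples for all primes.

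\section{Euler characteristic of the $p$-subgroup poset}\label{sec euler}

\subsection{Definition of the poset}

Throughout, $p$ is a prime and all groups are finite.

\begin{defi}
A group is \textbf{elementary} if it is isomorphic to $\F_p^r$ for some $r\geq 0$, called its \emph{rank}. The poset $\Ap(G)$ is the set of nontrivial elementary subgroups of $G$, ordered by inclusion. We write $\rchi(\Ap(G))$ for the reduced Euler characteristic of its complex of strict chains, and we set
\begin{equation*}
e(G)=-\rchi(\Ap(G)).
\end{equation*}
\end{defi}

For an elementary group $A$ of rank $r$, put $\mu(A)=(-1)^r p^{\binom{r}{2}}$. Proposition \ref{prop hall} gives
\begin{equation}\label{eq mobius}
e(G)=\sum_{A}\mu(A),
\end{equation}
where $A$ runs over all elementary subgroups of $G$, the trivial one included.

\begin{exple}\label{ex ti}
If $p$ does not divide $|G|$, then $e(G)=1$. If $G$ has $n$ Sylow $p$-subgroups, which are elementary, nontrivial and meet pairwise trivially, then $\Ap(G)$ is a disjoint union of $n$ cones and $e(G)=1-n$.
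\end{exple}

\subsection{From commuting sequences to subgroups}

\begin{defi}
A \textbf{commuting $k$-sequence} in $G$ is a sequence $(g_1,\ldots,g_k)$ of pairwise commuting elements with $g_i^p=1$. Equivalently, it is a homomorphism $\F_p^k\to G$.
\end{defi}

Such a sequence generates a chain $\langle g_1\rangle\leq\langle g_1,g_2\rangle\leq\cdots$ in which repetitions are allowed. We sort the sequences according to the last term of this chain.

\begin{prop}\label{prop Z}
Let $n_r$ be the number of elementary subgroups of rank $r$ in $G$, and set
\begin{equation*}
Z_G(x)=\sum_{r\geq 0}n_r\prod_{i=0}^{r-1}(x+1-p^i).
\end{equation*}
The number of commuting $k$-sequences in $G$ is $Z_G(p^k-1)$, and
\begin{equation*}
Z_G(-1)=e(G).
\end{equation*}
\end{prop}

\begin{proof}
There are $\prod_{i<r}(p^k-p^i)$ linear surjections from $\F_p^k$ onto a given elementary group of rank $r$. At $x=-1$, the product in $Z_G$ becomes $(-1)^rp^{\binom r2}$, and we recover \eqref{eq mobius}.
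\end{proof}

A polynomial identity which holds at $x=p^k-1$ for all large $k$ also holds at $x=-1$. Hence a decomposition of commuting sequences, valid for all large $k$, gives a relation between Euler characteristics.

\begin{exple}
A commuting sequence in $G\times H$ is a pair of commuting sequences. Thus $Z_{G\times H}=Z_GZ_H$ and $e(G\times H)=e(G)e(H)$.
\end{exple}

\section{Relations between marked groups}\label{sec rel}

\subsection{Marked groups}

\begin{defi}
Let $E$ be a finite-dimensional vector space over $\F_p$. An \textbf{$E$-marked group} is a group $G$ together with a surjective homomorphism $\pi\colon G\to E$. For a subspace $F$ of $E$, we set
\begin{equation*}
Z^F_G(x)=\sum_{\pi(A)=F}\ \prod_{i=\dim F}^{\operatorname{rank}A-1}(x+1-p^i),\qquad b_F(G)=Z_G^F(-1),
\end{equation*}
where $A$ runs over the elementary subgroups of $G$ with image $F$.
\end{defi}

Evaluating the products at $-1$ gives
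\begin{equation}\label{eq bF}
\mu(F)\,b_F(G)=\sum_{\pi(A)=F}\mu(A),\qquad\text{so that}\qquad e(G)=\sum_{F\subseteq E}\mu(F)\,b_F(G).
\end{equation}

\begin{prop}\label{prop lift}
Let $f\colon\F_p^k\to E$ be a linear map with image $F$. The number of homomorphisms $\varphi\colon\F_p^k\to G$ such that $\pi\varphi=f$ is $Z_G^F(p^k-1)$.
\end{prop}

\begin{proof}
The image of $\varphi$ is an elementary subgroup $A$ with $\pi(A)=F$. Fix $A$, of rank $r$, and let $d=\dim F$. Choose coordinates on $A$ whose first $d$ members come from coordinates on $F$. A lift of $f$ to $A$ consists of $r$ linear forms on $\F_p^k$, the first $d$ of which are prescribed and independent. It is surjective if and only if all $r$ forms are independent. This leaves $\prod_{i=d}^{r-1}(p^k-p^i)$ choices.
\end{proof}

The case $E=\F_p$ has its own notation.

\begin{defi}
For an $\F_p$-marked group $(G,\sigma)$, we write $Z_G^0$ and $Z_G^1$ for the polynomials attached to $F=0$ and $F=\F_p$. Their values at $-1$ are denoted by $a(G)$ and $b(G)$. When $a(G)\neq0$, the \textbf{ratio} of $(G,\sigma)$ is
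\begin{equation*}
\rho(G)=b(G)/a(G).
\end{equation*}
To say that a marked group has a ratio includes the assertion $a(G)\neq 0$.
\end{defi}

We have $Z_G=Z_G^0+xZ_G^1$, and therefore
\begin{equation}\label{eq ab}
a(G)=e(\ker\sigma),\qquad e(G)=a(G)-b(G),\qquad \frac{e(G)}{e(\ker\sigma)}=1-\rho(G).
\end{equation}
Our goal is thus a marked group of ratio $1$ with $O_p(G)=1$.

If $(G,\pi)$ is $E$-marked and $\lambda$ is a nonzero linear form on $E$, then $(G,\lambda\pi)$ is $\F_p$-marked. By \eqref{eq bF} and \eqref{eq ab}, it satisfies
\begin{equation}\label{eq remark}
a(G)=\sum_{F\subseteq\ker\lambda}\mu(F)\,b_F(G),\qquad b(G)=-\sum_{F\not\subseteq\ker\lambda}\mu(F)\,b_F(G).
\end{equation}

\subsection{Relations for centralizers}

The value at $-1$ of the next relation can also be read from the exact sequences of Y. Segev and P. Webb \cite{SW}.

\begin{prop}\label{prop cent}
Let $(G,\sigma)$ be $\F_p$-marked, with kernel $N$. Then
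\begin{equation*}
Z^1_G(x)=\sum_w Z_{C_N(w)}\Bigl(\frac{x+1}{p}-1\Bigr)\qquad\text{and}\qquad b(G)=\sum_w e(C_N(w)),
\end{equation*}
where $w$ runs over the elements of order $p$ with $\sigma(w)=1$.
\end{prop}

\begin{proof}
A lift of the first coordinate $\F_p^k\to\F_p$ consists of such an element $w$, followed by a commuting $(k-1)$-sequence in $C_N(w)$. This proves the first formula. The substitution $x\mapsto (x+1)/p-1$ fixes $-1$, which gives the second.
\end{proof}

\begin{exple}\label{ex frob}
Let $M$ be an abelian group of order prime to $p$, on which a generator of $\Z/p$ acts with no nonzero fixed point. Mark $M\rtimes\Z/p$ by its projection onto $\Z/p$. The $|M|$ elements over $1$ are conjugate, have order $p$, and centralize no nontrivial element of $M$. Hence $a=1$ and $b=|M|$.

For $p=2$, the dihedral groups $\mathfrak S_3$ and $D_{14}$, of orders $6$ and $14$, have ratios $3$ and $7$. For any $p$ and any prime $\ell\neq p$, the augmentation ideal of $\F_\ell[\Z/p]$ gives the ratio $\ell^{p-1}$.
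\end{exple}

\subsection{Relations for fibre products}

\begin{defi}
Let $(G,\pi)$ be $E$-marked, let $\lambda$ be a nonzero linear form on $E$, and let $(H,\sigma)$ be $\F_p$-marked. The \textbf{fibre product along $\lambda$} is the group
\begin{equation*}
G\times_\lambda H=\{(g,h)\in G\times H : \lambda\pi(g)=\sigma(h)\},
\end{equation*}
marked by $(g,h)\mapsto\pi(g)$. When $E=\F_p$, we always take $\lambda$ to be the identity.
\end{defi}

This group projects onto both $G$ and $H$.

\begin{prop}\label{prop fibre}
The fibre product satisfies
\begin{equation*}
b_F(G\times_\lambda H)=
\begin{cases}
b_F(G)\,a(H)&\text{if }F\subseteq\ker\lambda,\\
b_F(G)\,b(H)&\text{otherwise.}
\end{cases}
\end{equation*}
In particular, the ratio of a fibre product of $\F_p$-marked groups is the product of their ratios.
\end{prop}

\begin{proof}
A lift of $f\colon\F_p^k\to E$ to $G\times_\lambda H$ is a lift of $f$ to $G$ together with a lift of $\lambda f$ to $H$. By proposition \ref{prop lift}, the polynomial $Z^F_{G\times_\lambda H}$ equals $Z_G^FZ_H^0$ if $\lambda(F)=0$, and $Z_G^FZ_H^1$ otherwise. Evaluate at $-1$.
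\end{proof}

\subsection{Relations for direct products}

\begin{defi}
The \textbf{sum} of two $\F_p$-marked groups $(G,\sigma)$ and $(H,\tau)$ is the group $G\times H$, marked by $(g,h)\mapsto\sigma(g)+\tau(h)$.
\end{defi}

We write $\kappa(u)=u/(u-1)$. This is an involution of $\mathbb Q\setminus\{1\}$. It preserves the numbers greater than $1$, and it exchanges the interval $(0,1)$ with the negative numbers.

\begin{prop}\label{prop sum}
The sum satisfies
\begin{equation}\label{eq leibniz}
b(G\times H)=b(G)\,e(H)+e(G)\,b(H).
\end{equation}
Suppose that $G$ and $H$ have ratios different from $1$, and that the number $R=\kappa(\rho(G))+\kappa(\rho(H))$ is different from $1$. Then the sum has ratio $\kappa(R)$.
\end{prop}

\begin{proof}
A commuting $k$-sequence in the kernel of the sum is a lift to $G$ of some linear form $f$ on $\F_p^k$, together with a lift of $-f$ to $H$. There are $x=p^k-1$ nonzero forms, so
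\begin{equation*}
Z^0_{G\times H}=Z_G^0Z_H^0+x\,Z_G^1Z_H^1.
\end{equation*}
At $-1$, this reads $a(G\times H)=a(G)a(H)-b(G)b(H)$. Subtracting $e(G)e(H)$ gives \eqref{eq leibniz}.

If $\rho(G)\neq1$, then $e(G)\neq0$ and $\kappa(\rho(G))=-b(G)/e(G)$. Dividing \eqref{eq leibniz} by $e(G)e(H)$ shows that the sum has $e\neq 0$ and $b=-Re$. It then has $a=e+b=(1-R)e\neq0$, and $b/a=\kappa(R)$.
\end{proof}

\subsection{Relations for wreath products}

Let $(H,\sigma)$ be $\F_p$-marked, and let $W=H\wr\Z/p=H^p\rtimes\Z/p$. We mark $W$ by $\F_p^2$, sending
\begin{equation*}
(h_1,\ldots,h_p;j)\longmapsto\bigl(\sigma(h_1)+\cdots+\sigma(h_p),\,j\bigr).
\end{equation*}
We call $s$ and $t$ the two coordinates on $\F_p^2$, and we set $L=\ker t$ and $L'=\ker s$.

\begin{prop}\label{prop wreath}
We have $b_F(W)=0$ unless $F$ is $0$, $L$ or $L'$. Moreover,
\begin{equation*}
b_L(W)=p\,b(H)\,e(H)^{p-1},\qquad b_0(W)=e(H)^p+b_L(W),\qquad b_{L'}(W)=|H|^{p-1}e(H).
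\end{equation*}
\end{prop}

\begin{proof}
The elementary subgroups with image in $L$ are those of the base $H^p$. Marked by $s$, the base is the sum of $p$ copies of $H$. The first two formulas follow from \eqref{eq leibniz} and \eqref{eq ab}.

An element $w=(h_1,\ldots,h_p;1)$ has order $p$ if and only if the product of the $h_i$ around the cycle is trivial. There are $|H|^{p-1}$ such elements, and they are all conjugate under the base to $(1,\ldots,1;1)$. The centralizer of this last element in the base is the diagonal copy of $H$, on which $s$ takes the value $p\sigma=0$. An elementary subgroup not contained in the base is generated by some $w$ and by a subgroup of the centralizer of $w$ in the base. Its image is therefore $L'$.

By \eqref{eq remark}, the number $b_{L'}(W)$ is then the value of $b$ for $W$ marked by $t$. Proposition \ref{prop cent} gives the last formula.
\end{proof}

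\section{A group of order $42336$}\label{sec small}

In this section, $p=2$.

\subsection{Computation of the Euler characteristic}

\begin{defi}
Let $K=(\mathfrak S_3\wr\Z/2)\times_s\mathfrak S_3$ and $K'=D_{14}\wr\Z/2$. We regard both as $\F_2$-marked by the coordinate $t$, and we let $\Gamma$ be their fibre product.
\end{defi}

The orders of $K$ and $K'$ are $216$ and $392$. Hence $\Gamma$ has order $42336=2^5\cdot3^3\cdot7^2$.

Let us describe $\Gamma$ by matrices. Let $S$ be the group of pairs $(g,h)$ of signed $2\times2$ permutation matrices which are both diagonal or both antidiagonal. Then
\begin{equation*}
\Gamma=M\rtimes S,\qquad M=\F_3^2\times\F_3\times\F_7^2 .
\end{equation*}
The pair $(g,h)$ acts on the three factors of $M$ by $g$, by the product of the nonzero entries of $g$, and by $h$.

\begin{thm}\label{thm small}
The solvable group $\Gamma$ satisfies $O_2(\Gamma)=1$ and $\rchi(\mathcal A_2(\Gamma))=0$.
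\end{thm}

\begin{proof}
A normal $2$-subgroup centralizes $M$, and $S$ acts faithfully on $M$. So $O_2(\Gamma)=1$.

By example \ref{ex frob}, the group $\mathfrak S_3$ has $a=1$, $b=3$ and $e=-2$. Propositions \ref{prop wreath} and \ref{prop fibre} give
\begin{equation*}
(b_0,b_L,b_{L'})=(-8,-12,-12)\ \text{ for }\mathfrak S_3\wr\Z/2,\qquad (b_0,b_L,b_{L'})=(-8,-36,-12)\ \text{ for }K.
\end{equation*}
By \eqref{eq remark}, the group $K$ marked by $t$ has $a=-8+36=28$ and $b=-12$.

Since $e(D_{14})=-6$, the group $K'$ marked by $t$ has $a=36$ and $b=14\cdot(-6)=-84$. By proposition \ref{prop fibre},
\begin{equation*}
e(\Gamma)=28\cdot36-(-12)\cdot(-84)=1008-1008=0.\qedhere
\end{equation*}
\end{proof}

The same relations, before evaluation at $-1$, give
\begin{equation*}
Z_\Gamma(x)=(1+27x^2)(1+7x)^2+x(9x-3)(49x-35).
\end{equation*}
Expanding as in proposition \ref{prop Z}, we find that $\Gamma$ has $1875$, $20089$, $15372$ and $1323$ elementary subgroups of ranks $1$, $2$, $3$ and $4$. Formula \eqref{eq mobius} becomes
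\begin{equation*}
1-1875+2\cdot20089-8\cdot15372+64\cdot1323=0.
\end{equation*}
We do not claim that $\Gamma$ is a counterexample of minimal order.

\subsection{Back to the homology}

\begin{prop}\label{prop hom}
The reduced rational homology of $\mathcal A_2(\Gamma)$ lies in degrees $2$ and $3$, and it has dimension $1008$ in each. These two representations of $\Gamma$ are not isomorphic.
\end{prop}

\begin{proof}
Let $w$ be the matrix which exchanges the two coordinates. Consider three elementary subgroups of $S$, indexed by their ranks:
\begin{itemize}
\item the group $B_4$ of pairs of diagonal matrices,
\item the group $B_2=\{\pm1\}\times\{\pm1\}$,
\item the group $B_3$ generated by $B_2$ and $(w,w)$.
\end{itemize}
The involutions of $S$ outside $B_4$ are the four elements $(\pm w,\pm w)$, and each has centralizer $B_3$. Hence $\mathcal A_2(\Gamma)$ is the union of the order ideals $\mathcal A_2(MB_4)$ and $\mathcal A_2(MB_3)$. Their intersection is $\mathcal A_2(MB_2)$.

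We have $e(MB_4)=a(\Gamma)=1008$ and $e(MB_2)=(1-9)(1-49)=384$. Since $e(\Gamma)=0$, inclusion-exclusion gives $e(MB_3)=-624$. By theorem \ref{thm quillen}, the reduced homology of $\mathcal A_2(MB_r)$ is concentrated in degree $r-1$. The Mayer--Vietoris sequence then gives dimension $1008$ in degree $3$, dimension $624+384$ in degree $2$, and nothing else.

The element $v=((1,1),0,(1,2))$ of $M$ has trivial stabilizer in $S$, so its centralizer in $\Gamma$ is $M$. A $2$-subgroup normalized by $v$ is centralized by $v$, because the commutators lie in $M$. So $v$ fixes no element of the poset. By the Hopf trace formula, its traces in degrees $2$ and $3$ differ by $1$.
\end{proof}

Thus the cancellation concerns dimensions and not characters. This article does not decide whether the whole virtual character on the reduced homology of $\Ap(G)$ can vanish when $O_p(G)=1$.

\section{Values of the ratio}\label{sec ratio}

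The prime $p$ is arbitrary again.

\begin{defi}
A class $\X$ of groups, closed under isomorphism, is \textbf{stable} if, for all $G$ and $H$ in $\X$, it contains every subgroup of $G\times H$ which projects onto both factors. A rational number is \emph{realized} in $\X$ if it is the ratio of an $\F_p$-marked group belonging to $\X$.
\end{defi}

A stable class contains the sums and the fibre products of its members. By proposition \ref{prop fibre}, a product of realized numbers is realized.

\subsection{Ratios greater than one}

\begin{prop}\label{prop big}
Let $\X$ be a stable class in which two coprime integers $m,m'\geq2$ are realized. Then every rational number greater than $1$ is realized in $\X$.
\end{prop}

\begin{proof}
Let $H$ and $H'$ have ratios $m$ and $m'$. An integer $n\geq mm'$ can be written $n=um+u'm'$ with integers $u,u'\geq0$. Form the sum of $u(m-1)$ copies of $H$ and $u'(m'-1)$ copies of $H'$. We have
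\begin{equation*}
u(m-1)\,\kappa(m)+u'(m'-1)\,\kappa(m')=n,
\end{equation*}
and every partial sum of the numbers $\kappa(m)$ and $\kappa(m')$ exceeds $1$. By proposition \ref{prop sum}, the ratio obtained is $\kappa(n)=n/(n-1)$.

Now let $i>j\geq1$ be integers. The telescoping product
\begin{equation*}
\frac ij=\prod_{n=jmm'+1}^{imm'}\frac{n}{n-1}
\end{equation*}
shows that $i/j$ is realized.
\end{proof}

\subsection{Ratios close to zero}

Sums and fibre products never lead out of the interval $(1,\infty)$. To leave it, we need a group in which two directions of the marking occur separately but never together.

\begin{defi}
An $\F_p^2$-marked group $G$ is \textbf{forked} if $b_{\F_p^2}(G)=0$ and if there are two distinct lines $L$ and $L'$ with $b_L(G)\neq0$ and $b_{L'}(G)\neq0$.
\end{defi}

\begin{prop}\label{prop fork}
Let $\X$ be a stable class which contains a forked group, and in which every integer greater than $1$ is realized. Then some number $\rho$ with $0<|\rho|<1$ is realized in $\X$.
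\end{prop}

\begin{proof}
Let $(G,\pi)$ be forked, and write $b_F$ for $b_F(G)$. For each of the $p+1$ lines $F$, choose a linear form $\lambda_F$ with kernel $F$. Let $y\geq2$ be an integer. Starting from $G$, take in succession:
\begin{itemize}
\item the fibre product along $\lambda_{L'}$ with a group of $\X$ of ratio $y$;
\item for each of the $p-1$ lines $F$ other than $L$ and $L'$, the fibre product along $\lambda_F$ with a group of $\X$ of ratio $y^2$.
\end{itemize}
The result is an $\F_p^2$-marked group $G_y$ in $\X$. Let $c\neq0$ be the product of the values of $a$ for the $p$ attached groups. Proposition \ref{prop fibre} gives $b_{\F_p^2}(G_y)=0$ and
\begin{equation*}
b_0(G_y)=c\,b_0,\qquad b_L(G_y)=c\,y^{2p-1}b_L,\qquad b_{L'}(G_y)=c\,y^{2p-2}b_{L'}.
\end{equation*}
For each of the other lines $F$, it gives $b_F(G_y)=c\,y^{2p-3}b_F$.

Now mark $G_y$ by the form $\lambda_L$. By \eqref{eq remark},
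\begin{equation*}
\frac{a(G_y)}{c}=b_0-y^{2p-1}b_L,\qquad \frac{b(G_y)}{c}=y^{2p-2}b_{L'}+y^{2p-3}\sum_{F\neq L,L'}b_F,
\end{equation*}
where the sum is over lines. These are polynomials in $y$ of degrees exactly $2p-1$ and $2p-2$. For $y$ large, we thus have $0<|b(G_y)|<|a(G_y)|$.
\end{proof}

\subsection{Arbitrary ratios}

\begin{thm}\label{thm all}
Let $\X$ be a stable class which contains a forked group, and in which two coprime integers greater than $1$ are realized. Then, for every rational number $\theta$, there is a group $G$ in $\X$ with a normal subgroup $N$ of index $p$ such that
\begin{equation}\label{eq theta}
\rchi(\Ap(N))\neq0\qquad\text{and}\qquad\rchi(\Ap(G))=\theta\,\rchi(\Ap(N)).
\end{equation}
In particular, $\X$ contains a group $G$ with $\rchi(\Ap(G))=0$.
\end{thm}

\begin{proof}
By \eqref{eq ab}, we must realize the number $u=1-\theta$. Propositions \ref{prop big} and \ref{prop fork} realize all rational numbers greater than $1$, and some $\rho$ with $0<|\rho|<1$.

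If $u>0$, choose $n\geq1$ such that $\rho^{2n}<u$. Then $u$ is the product of the realized numbers $\rho^{2n}$ and $u\rho^{-2n}$. This case includes $\theta=0$.

If $u\leq0$, then $R=\kappa(u)$ lies in $[0,1)$. Since $R-2<0$, the number $\kappa(R-2)$ lies in $(0,1)$, so it is realized. The number $\kappa(2)=2$ is also realized. By proposition \ref{prop sum}, the sum of the two corresponding groups has ratio $\kappa(R)=u$.
\end{proof}

\section{Vanishing for every prime}\label{sec all}

\subsection{Solvable groups}

\begin{thm}\label{thm solv}
Let $P$ be a $p$-group.
\begin{enumerate}
\item Suppose that the elements of order $p$ of $P$ commute pairwise. Then \eqref{N} holds for every solvable group whose Sylow $p$-subgroups embed in a direct power of $P$.
\item Suppose that they do not. Then there is a group $G=M\rtimes S$, with $M$ abelian of order prime to $p$ and $S$ a subgroup of a direct power of $P$, such that
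\begin{equation*}
O_p(G)=1\qquad\text{and}\qquad\rchi(\Ap(G))=0.
\end{equation*}
More generally, every rational number $\theta$ occurs in \eqref{eq theta} for a group $G$ of this form with $O_p(G)=1$.
\end{enumerate}
\end{thm}

The first part is a routine reduction to Quillen's theorem. It shows that the hypothesis of the second part is necessary.

\begin{proof}
(1) Let $G$ be such a group, with $O_p(G)=1$, and let $S$ be a Sylow $p$-subgroup. The elements $g$ of $S$ with $g^p=1$ form an elementary normal subgroup $A$ of $S$. Let $M$ be the largest normal subgroup of $G$ of order prime to $p$, and identify $S$ with its image in $\bar G=G/M$.

Put $R=O_p(\bar G)$ and $R_1=A\cap R$. The subgroup $R_1$ is characteristic in $R$, and $A$ acts trivially on both $R_1$ and $R/R_1$. By proposition \ref{prop hh}, we have $A\leq R$. So $A=R_1$ is normal in $\bar G$, and $MA$ is normal in $G$. It follows that $MA$ contains all elements of order $p$ of $G$, and that $O_p(MA)=1$. Thus $\Ap(G)=\Ap(MA)$, and $A$ acts faithfully on $M$. By theorem \ref{thm quillen}, the reduced homology is nonzero and lies in a single degree, so the reduced Euler characteristic is nonzero.

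(2) Let $\X$ be the class of groups $G$ such that:
\begin{itemize}
\item $G$ has an abelian normal subgroup of order prime to $p$ and of $p$-power index;
\item the Sylow $p$-subgroups of $G$ embed in a direct power of $P$;
\item $O_p(G)=1$.
\end{itemize}
The first two conditions pass to direct products and to subgroups. If a subgroup $U$ of $G\times H$ projects onto both factors, then $O_p(U)$ projects into $O_p(G)$ and into $O_p(H)$. So $\X$ is stable. Example \ref{ex frob}, applied to two different primes $\ell\neq p$, realizes two coprime integers greater than $1$ in $\X$. By theorem \ref{thm all}, it remains to find a forked group in $\X$.

Let $Q$ be the subgroup of $P$ generated by two noncommuting elements $g$ and $h$ of order $p$. Since $Q$ is not cyclic, its Frattini quotient $E$ is a plane, in which $g$ and $h$ span distinct lines $L$ and $L'$. For a prime $\ell\neq p$, consider
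\begin{equation*}
G_\ell=\F_\ell[Q]\rtimes Q,
\end{equation*}
marked by its projection $\pi$ onto $E$. The regular representation is faithful, so $G_\ell$ belongs to $\X$.

A subgroup of $Q$ which maps onto $E$ is $Q$ itself, and $Q$ is not abelian. Hence no elementary subgroup of $G_\ell$ maps onto $E$, and $b_E(G_\ell)=0$.

Let $A$ be an elementary subgroup of $Q$. The elementary subgroups of $G_\ell$ which project onto $A$ are the Sylow $p$-subgroups of $\F_\ell[Q]\rtimes A$. Their number is the index in $\F_\ell[Q]$ of the subspace fixed by $A$, which is $\ell^{\,|Q|-|Q|/|A|}$. For a line $F$, equation \eqref{eq bF} therefore gives
\begin{equation*}
b_F(G_\ell)=-\sum_{\substack{A\leq Q\ \text{elementary}\\ \pi(A)=F}}\mu(A)\,\ell^{\,|Q|-|Q|/|A|}.
\end{equation*}
For $F=L$ and $F=L'$, the sum is not empty, since it contains $\langle g\rangle$ or $\langle h\rangle$. Regard it as a polynomial in $\ell$. Its terms of highest degree come from the subgroups $A$ of largest rank, which all have the same value of $\mu$. So this polynomial is not zero, and $G_\ell$ is forked for every sufficiently large prime $\ell$.
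\end{proof}

\begin{cor}
For every prime $p$, statement \eqref{N} fails for some solvable group whose Sylow $p$-subgroups have nilpotency class two. If $p$ is odd, they may also be taken of exponent $p$.
\end{cor}

\begin{proof}
Take for $P$ the group of upper unitriangular $3\times3$ matrices over $\F_p$. The Sylow subgroups obtained have class at most two, and they are not abelian by the first part of the theorem.
\end{proof}

\subsection{Groups without solvable normal subgroups}

The previous counterexamples have large normal subgroups of order prime to $p$. We now show that such subgroups are not the cause of the failure. The following groups replace those of example \ref{ex frob}.

\begin{lem}\label{lem pgl}
Let $q>1$ be a power of $p$, and let $\phi$ be the field automorphism $z\mapsto z^q$ of $\F_{q^p}$. The group $H_q=\PGL_2(\F_{q^p})\rtimes\langle\phi\rangle$, marked by its projection onto $\langle\phi\rangle\cong\F_p$, has ratio
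\begin{equation*}
m_q=1+q^2+q^4+\cdots+q^{2p-2}.
\end{equation*}
\end{lem}

\begin{proof}
The group $\PGL_2(\F_q)$ has $q+1$ Sylow $p$-subgroups, which are elementary and meet pairwise trivially. By example \ref{ex ti}, we have $e(\PGL_2(\F_q))=-q$. In the same way, $a(H_q)=-q^p$.

By proposition \ref{prop lang}, the elements of order $p$ in the coset of $\phi$ are all conjugate to $\phi$ under $\PGL_2(\F_{q^p})$. The centralizer of $\phi$ in this group is $\PGL_2(\F_q)$. Proposition \ref{prop cent} gives
\begin{equation*}
b(H_q)=\frac{q^p(q^{2p}-1)}{q(q^2-1)}\cdot(-q)=-q^p\,m_q.\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm ss}
For every prime $p$, there is a group $G$ with $\rchi(\Ap(G))=0$ in which no nontrivial normal subgroup is solvable or of order prime to $p$. More generally, every rational number $\theta$ occurs in \eqref{eq theta} for a group with this condition on normal subgroups.
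\end{thm}

\begin{proof}
Let $\X$ be the class of groups in which no nontrivial normal subgroup is solvable or of order prime to $p$. It is stable, because a surjection sends a normal subgroup of either kind to a normal subgroup of the same kind.

The group $H_q$ is almost simple, with socle $\operatorname{PSL}_2(\F_{q^p})$ of order divisible by $p$. So it belongs to $\X$. Take $q=p$ and $q'=p^p$. The integer $m_q$ divides $p^{2p}-1$, so $q'^2\equiv1$ and $m_{q'}\equiv p$ modulo $m_q$. As $p$ does not divide $m_q$, the realized integers $m_q$ and $m_{q'}$ are coprime.

Finally, let $W=H_q\wr\Z/p$. A normal subgroup of $W$ which is solvable or of order prime to $p$ meets the base trivially, so it centralizes the base. The centralizer of the base is trivial, hence $W$ belongs to $\X$. By lemma \ref{lem pgl}, neither $b(H_q)$ nor $e(H_q)=q^p(m_q-1)$ is zero. Proposition \ref{prop wreath} then shows that $W$ is forked, and theorem \ref{thm all} applies.
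\end{proof}

\begin{cor}
For every finite set of primes, there is a group $G$ with no nontrivial solvable normal subgroup such that $\rchi(\Ap(G))=0$ for all $p$ in this set.
\end{cor}

\begin{proof}
Take the direct product of the groups given by theorem \ref{thm ss}. For each prime, $e$ is multiplicative on direct products.
\end{proof}

\appendix

\section{Reminder on posets and finite groups}\label{app}

We state here the classical results used in the proofs.

\begin{prop}[\cite{Ha}, {\cite[Sections 3.8 and 3.10]{St}}]\label{prop hall}
Let $\Pi$ be a finite poset, and let $\mu$ be the M\"obius function of the poset obtained by adding a minimum $\hat0$ to $\Pi$. Then
\begin{equation*}
\rchi(\Pi)=-\sum_{z\in\Pi\cup\{\hat0\}}\mu(\hat0,z).
\end{equation*}
In the lattice of subspaces of $\F_p^r$, one has $\mu(0,\F_p^r)=(-1)^rp^{\binom r2}$.
\end{prop}

\begin{thm}[{\cite[Theorem 11.2]{Qu}}]\label{thm quillen}
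Let an elementary group $A$ of rank $r$ act on a solvable group $M$ of order prime to $p$. The reduced homology of $\Ap(M\rtimes A)$ is free and concentrated in degree $r-1$. It is nonzero if the action is faithful.
\end{thm}

\begin{prop}[{\cite[Sections 5.3 and 6.3]{Go}}]\label{prop hh}
Let $G$ be a solvable group with no nontrivial normal subgroup of order prime to $p$. Let $R=O_p(G)$, and let $R_1\leq R$ be normal in $G$. Then every element of $G$ acting trivially on $R_1$ and on $R/R_1$ belongs to $R$.
\end{prop}

Indeed, these elements form a normal subgroup of $G$, which induces a $p$-group of automorphisms of $R$. The Hall--Higman lemma gives $C_G(R)\leq R$, so this normal subgroup is a $p$-group.

\begin{prop}[\cite{La}]\label{prop lang}
The first cohomology set of $\operatorname{Gal}(\F_{q^p}/\F_q)$ with values in $\PGL_2(\F_{q^p})$ is trivial. Equivalently, if $\phi$ generates the Galois group, every element $g\phi$ of order $p$, with $g$ in $\PGL_2(\F_{q^p})$, is conjugate to $\phi$ under $\PGL_2(\F_{q^p})$.
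\end{prop}

\end{document}
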